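\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\bd}{\partial\bbH^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Modular embeddings have big limit sets]{A short proof that modular embeddings in $\PSL(2,\R)^r$ have big limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Geninska's theorem that a modular embedding of a semi-arithmetic Fuchsian group in $\PSL(2,\R)^r$, with $r\geq 2$ minimal, has full Furstenberg limit set and a limit set with nonempty interior. The proof needs only that the projections to the factors are pairwise nonconjugate, that one of them is cofinite and that the others are dense.
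\end{abstract}

\maketitle

\pagestyle{plain}

\setcounter{section}{-1}
\section{Introduction}

The orbits of a lattice in $\PSL(2,\R)^r$ accumulate on the entire geometric boundary of $(\bbH^2)^r$. Geninska \cite{sG12} discovered finitely generated discrete groups of infinite covolume whose orbits still accumulate on an open part of it. They come from the semi-arithmetic Fuchsian groups with modular embeddings of Schmutz Schaller and Wolfart \cite{pS00}, for instance from nonarithmetic triangle groups \cite{pC90}. The purpose of this note is to give a simpler proof of her result, in which $p_j$ stands for the projection to the $j$-th factor.

\begin{thmA}[\cite{sG12}]
Let $r\geq 2$ and let $\Gamma$ be a group contained in an irreducible arithmetic subgroup of $\PSL(2,\R)^r$. Assume that some $p_j(\Gamma)$ is a semi-arithmetic Fuchsian group that has a modular embedding in an irreducible arithmetic subgroup of $\PSL(2,\R)^r$, but has none for a smaller power of $\PSL(2,\R)$. Then
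\begin{itemize}
\item[(i)] the Furstenberg limit set $F_\Gamma$ equals $(\bd)^r$,
\item[(ii)] the limit set $\Lim_\Gamma$ contains a topological ball of dimension $2r-1$.
\end{itemize}
\end{thmA}

The proof of (i) in \cite{sG12} constructs elements that are elliptic of infinite order in one factor and hyperbolic in the others. This takes Schottky subgroups, a Galois-theoretic proof that rotation angles are independent, Kronecker's theorem and decompositions into reflections. Part (ii) is obtained by classifying the possible Zariski closures and applying Benoist's theorem on the limit cone \cite{yB97}. Both parts use Link's structure theorem for the limit set \cite{gL02}. In \cite{sG15} Geninska extended this method to all finitely generated nonelementary subgroups of irreducible lattices. For $r=2$, Dey and Hurtado \cite{sD25} point out that an elementary argument shows that discrete groups with both projections dense act minimally on $(\bd)^2$.

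Our proof uses none of these tools. Instead of one element with a prescribed type in all factors, we look for sequences that are bounded in one factor and unbounded in a second one, which is a question about two factors only. Their pointwise limits on the boundary can be composed, and this deals with any number of factors at once. Part (ii) then follows from minimality by a computation with $2\times 2$ matrices.

\bigskip

Section 1 collects definitions and standard facts. In Section 2, the only place where arithmetic enters the proof, we check that the groups of Theorem A (with $j=1$) have the following properties.
\begin{itemize}
\item[(a)] The group $p_1(\Gamma)$ is nonelementary and acts minimally on $\bd$.
\item[(b)] The groups $p_2(\Gamma),\ldots,p_r(\Gamma)$ are dense in $\PSL(2,\R)$.
\item[(c)] No two of the homomorphisms $p_i|_\Gamma$ are conjugate under $\PGL(2,\R)$.
\end{itemize}
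Section 3 is the core of the note and does not depend on Section 2. There we prove the following statement (Theorems \ref{T:Minimal} and \ref{T:Interior} in the text), and Theorem A follows.

\begin{thmB}
Every subgroup $\Gamma$ of $\PSL(2,\R)^r$ with the properties {\rm (a)}, {\rm (b)} and {\rm (c)} acts minimally on $(\bd)^r$. Its regular limit set is $(\bd)^r\times P_\Gamma$, and its projective limit set $P_\Gamma$ has nonempty interior.
\end{thmB}

Several ideas are borrowed. The induction that spreads one full circle over the whole torus is that of \cite{sG12}. Pointwise limits of projective maps go back to Furstenberg \cite{hF63}, and they are composed as in the enveloping semigroup of Ellis \cite{rE60}. The passage from pairs of factors to all factors was suggested by the approximation theorem of Artin and Whaples \cite{eA45}. Avoiding cancellation in a product by inserting one of finitely many elements is a device familiar from \cite{hA95}, \cite{yB97} and \cite{jQ02}. That differences of translation lengths converge to logarithms of cross-ratios is also well known, see \cite{jO92} and \cite{fD00}.

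\section{Background}

We write $G=\PSL(2,\R)$, and $g_i=p_i(g)$ for $g\in G^r$. Elements of $G$ are represented by matrices of determinant one, and $\bd$ is identified with the set of lines in $\R^2$. An action is \textit{minimal} if all its orbits are dense. Conjugacy of homomorphisms always means conjugacy under $\PGL(2,\R)$. Since $G$ is connected and simple and $\mathrm{Aut}(\mathfrak{sl}(2,\R))=\PGL(2,\R)$, every nontrivial continuous endomorphism of $G$ is a conjugation.

A subgroup of $G$ with a finite orbit in $\bbH^2\cup\bd$ is called \textit{elementary}. Elementary groups are solvable, whereas nonelementary ones contain two hyperbolic elements that generate a free group of rank two. A nonelementary group is discrete or dense, because it normalizes the Lie algebra of its closure and the normalizer of a nonzero proper subalgebra is elementary. Dense subgroups and cofinite Fuchsian groups are nonelementary and act minimally on $\bd$.

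Let $o=\sqrt{-1}\in\bbH^2$. For $g\in G$, let $\|g\|$ be the Euclidean operator norm and $\tr(g)$ the absolute value of the trace. The displacement and the translation length of $g$ are
$$\mu(g):=d(o,go)=2\log\|g\|, \qquad \ell(g):=\lim_{n\to\infty}\mu(g^n)/n .$$
For hyperbolic $g$ we have $\tr(g)=2\cosh(\ell(g)/2)$, so that
\begin{equation}\label{E:Trace}
\ell(g)-2\log\tr(g)\longrightarrow 0 \quad\text{as}\quad \tr(g)\to\infty .
\end{equation}
For $g\in G^r$ we form the vectors $\mu(g),\ell(g)\in\R^r$ coordinatewise.

\subsection{The geometric boundary and the limit set}
The geometric boundary of $(\bbH^2)^r$ is a sphere of dimension $2r-1$. Its \textit{regular part} is the open subset $(\bd)^r\times\RP^{r-1}_+$, where $\RP^{r-1}_+$ consists of the classes $[u]$ of vectors $u\in\R^r$ with positive coordinates. For $\gamma_n\in G^r$, the points $\gamma_n(o,\ldots,o)$ converge to the regular point $(\xi,\theta)$ if and only if $p_i(\gamma_n)o\to\xi_i$ for all $i$ and $[\mu(\gamma_n)]\to\theta$. The group $G^r$ acts by $g(\xi,\theta)=(g\xi,\theta)$.

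The \textit{limit set} $\Lim_\Gamma$ of a subgroup $\Gamma$ of $G^r$ consists of the boundary points at which the orbit of $(o,\ldots,o)$ accumulates. It is closed and $\Gamma$-invariant. Its regular part is denoted by $\Lim_\Gamma^{reg}$. The images of $\Lim_\Gamma^{reg}$ in $(\bd)^r$ and in $\RP^{r-1}_+$ are the \textit{Furstenberg limit set} $F_\Gamma$ and the \textit{projective limit set} $P_\Gamma$.

\subsection{Irreducible arithmetic groups}
Let $A$ be a quaternion algebra over a totally real number field $K$ that splits at exactly $r\geq 1$ real places $\phi_1,\ldots,\phi_r$. We extend these to embeddings $\phi_i:A\to M(2,\R)$ and identify $A$ with $\phi_1(A)$. For an order $\Ord$ of $A$, let $\Gamma(A,\Ord)^*$ be the image in $G^r$ of its elements of norm one under $\phi=(\phi_1,\ldots,\phi_r)$. A subgroup $\Delta$ of $G^r$ is \textit{irreducible arithmetic} if it is commensurable with such a group, see \cite{aB81}.

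The elements of $\Delta$ normalize $\phi(A)$, because the squares in any finite index subgroup of the norm one group of $\Ord$ generate $A$ over $K$. By the Skolem--Noether theorem they are therefore represented, up to scalars, by tuples $\phi(x)$ with $x\in A^\times$. In particular every $p_i$ is injective on $\Delta$.

\subsection{Semi-arithmetic groups and modular embeddings}
Let $S$ be a cofinite Fuchsian group. We use the following facts from \cite[Chapter 3]{cM03}. The squares generate a normal subgroup $S^{(2)}$ of finite index. Its trace field is $K_S=\Q(\tr(s)^2 \mid s\in S)$, and its matrices span a quaternion algebra $A_S$ over $K_S$. The group $S$ is \textit{semi-arithmetic} if $K_S$ is a totally real number field and all traces are algebraic integers. This holds whenever $S\subset p_1(\Delta)$ with $\Delta$ as above. In the semi-arithmetic case, the span of $S^{(2)}$ over the integers of $K_S$ is an order $\Ord_S$ of $A_S$. Clearly $S$ normalizes $A_S$ and $\Ord_S$. So, again by Skolem--Noether, every $s\in S$ is represented up to a scalar by an element of $A_S^\times$.

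For semi-arithmetic $S$, let $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_q$ be the real places of $K_S$ at which $A_S$ splits. Their extensions $A_S\to M(2,\R)$ are unique up to conjugation and induce injective homomorphisms
$$\tau_1=\mathrm{id},\ \tau_2,\ \ldots,\ \tau_q: S\longrightarrow\PGL(2,\R).$$
These are pairwise nonconjugate, since the function $\mathrm{trace}^2/\det$ takes the value $\sigma_a(\tr(s)^2)$ at $\tau_a(s)$.

A \textit{modular embedding} of $S$ in an irreducible arithmetic group $\Delta<G^r$ consists of a homomorphism $f:S\to\Delta$ with $p_1\circ f=\mathrm{id}$ and a holomorphic embedding $F:\bbH^2\to(\bbH^2)^r$ that is $f$-equivariant, i.e.\ $F\circ s=f(s)\circ F$ for all $s\in S$.

\section{The projections of a modular embedding}

This section translates the hypotheses of Theorem A into (a), (b) and (c). Its content is essentially known, compare \cite[Theorem 3]{pS00} and \cite[Sections 2 and 3]{sG12}. We give proofs in order to be self-contained.

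\begin{lemma}\label{L:Factors}
Let $\Delta<G^r$ be an irreducible arithmetic group defined by $K$ and $A$, and let $S\subset p_1(\Delta)$ be a cofinite Fuchsian group. Then $K_S\subset K$, and the $r$ homomorphisms $p_i\circ (p_1|_\Delta)^{-1}:S\to G$ are, up to conjugation, $\tau_1,\ldots,\tau_q$, each repeated $[K:K_S]$ times.
\end{lemma}

\begin{proof}
If $x\in A^\times$ represents $s\in S$, then $x^2/\det x\in A$ is a matrix of determinant one for $s^2$. Hence $K_S\subset K$ and $A_S\subset A$, and so $A=A_S\otimes_{K_S}K$. Thus $\phi_1,\ldots,\phi_r$ are exactly the extensions to $K$ of $\sigma_1,\ldots,\sigma_q$, and each $\sigma_a$ has $[K:K_S]$ extensions. If $\phi_i$ extends $\sigma_a$, then its restriction to $A_S$ induces $\tau_a$ up to conjugation.
\end{proof}

\begin{lemma}\label{L:Schwarz}
Let $S$ be a cofinite Fuchsian group and $\tau:S\to G$ an injective homomorphism with discrete image. Then every $\tau$-equivariant holomorphic map $F:\bbH^2\to\bbH^2$ is an isometry. If such a map exists, $\tau$ is therefore conjugate to the identity.
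\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $S$ is torsion free. Then $F$ induces a holomorphic homotopy equivalence $\bar F$ from $Y=S\backslash\bbH^2$ to $Y'=\tau(S)\backslash\bbH^2$. By the Schwarz--Pick lemma, $\|d\bar F\|\leq 1$ in the hyperbolic metrics. A point far out in a cusp of $Y$ lies on a short noncontractible loop, hence so does its image. Therefore $\bar F$ is proper. Being nonconstant, it is also open, so it is onto. It follows that
$$\area(Y')\leq\int_Y\|d\bar F\|^2\leq\area(Y)<\infty .$$
By the Gauss--Bonnet formula both areas equal $-2\pi\chi(Y)$. Hence $\|dF\|=1$, and $F$ is an isometry by the equality case of the Schwarz--Pick lemma.
\end{proof}

\begin{proposition}\label{P:abc}
A group $\Gamma$ as in Theorem A, with $j=1$, has the properties {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{proposition}

\begin{proof}
Property (a) holds because $S=p_1(\Gamma)$ is cofinite.

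By Lemma \ref{L:Factors}, every $\tau_a$ is conjugate to a component of the given modular embedding of $S$. So we may assume that $\tau_a(S)\subset G$ and that there is a $\tau_a$-equivariant holomorphic map $F_a:\bbH^2\to\bbH^2$, with $F_1=\mathrm{id}$. Put $\tau=(\tau_1,\ldots,\tau_q)$. The group $\Lambda=\Gamma(A_S,\Ord_S)^*$ contains $\tau(S^{(2)})$ and is normalized by $\tau(S)$. Hence $\tau(S)\Lambda$ is an irreducible arithmetic subgroup of $G^q$, and $\tau$ together with $(F_1,\ldots,F_q)$ is a modular embedding in it. As $r$ is minimal, $r\leq q$.

Now we apply Lemma \ref{L:Factors} to the arithmetic group containing $\Gamma$. It shows that $r=q$ and that the $p_i|_\Gamma$ are, up to order and conjugation, the homomorphisms $\tau_i\circ p_1$. This gives (c). For $i\geq 2$ the group $\tau_i(S)\cong S$ is not solvable, so it is nonelementary. By Lemma \ref{L:Schwarz} it is not discrete. Hence it is dense, which gives (b).
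\end{proof}

\section{The limit set of groups with dense projections}

In this section $\Gamma$ is any subgroup of $G^r$ with the properties (a), (b) and (c).

\subsection{The Furstenberg limit set}
We begin with a statement about two factors, proved by the usual Goursat argument.

\begin{lemma}\label{L:Two}
For each $k<r$ there is a sequence $\gamma_n\in\Gamma$ such that $p_r(\gamma_n)$ is bounded and $\|p_k(\gamma_n)\|\to\infty$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $\{(g_r,g_k)\mid g\in\Gamma\}$ in $G\times G$. If there is no such sequence, the first projection $H\to G$ is proper. Its image is then closed and dense, so it is $G$. Its kernel is $\{1\}\times N$, where $N$ is compact and normalized by $p_k(\Gamma)$. A nontrivial compact subgroup of $G$ fixes exactly one point of $\bbH^2$, and $p_k(\Gamma)$ fixes none, so $N$ is trivial. Thus $H$ is the graph of a nontrivial continuous endomorphism of $G$, that is, of a conjugation. This contradicts (c).
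\end{proof}

Every sequence $s_n\in G$ has a subsequence that converges pointwise on $\bd$. If the sequence is bounded, the limit is an element of $G$. If $\|s_n\|\to\infty$, the limit takes at most two values. Indeed, we may then assume that $s_n/\|s_n\|$ tends to a matrix $\pi$, necessarily of rank one. For every line $\xi\neq\ker\pi$ the lines $s_n\xi$ tend to the image of $\pi$, and one more extraction makes $s_n(\ker\pi)$ converge.

\begin{theorem}\label{T:Minimal}
The action of $\Gamma$ on $(\bd)^r$ is minimal.
\end{theorem}

\begin{proof}
For $r=1$ this is (a). Let $r\geq 2$. By induction, $\Gamma$ acts minimally on the product $(\bd)^{r-1}$ of the first $r-1$ circles. Let $X\subset(\bd)^r$ be nonempty, closed and $\Gamma$-invariant, with fibres
$$X_\eta=\{\zeta\in\bd\mid(\eta,\zeta)\in X\},\qquad \eta\in(\bd)^{r-1}.$$
The set of all $\eta$ with $X_\eta=\bd$ is closed and invariant, so it suffices to find one such $\eta$.

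For each $k<r$, a subsequence of the sequence in Lemma \ref{L:Two} converges pointwise to a map $\psi_k:(\bd)^r\to(\bd)^r$. This map acts coordinatewise and sends $X$ into $X$. Its $k$-th component has finite image and its last component is a bijection. Consequently the composition $\psi=\psi_1\circ\cdots\circ\psi_{r-1}$ satisfies
$$\psi(X)\subset X\cap(E\times\bd)\quad\text{for a finite set } E\subset(\bd)^{r-1},$$
and its last component is a bijection. By (b), $X$ projects onto the last circle, and hence so does $\psi(X)$. The finitely many closed sets $X_\eta$ with $\eta\in E$ thus cover $\bd$. One of them, say $X_\eta$, contains an open arc $I$.

By (b) there is $g\in\Gamma$ such that $g_r$ is hyperbolic with repulsive fixed point in $I$. If $\zeta\in\bd$ is not the attractive fixed point of $g_r$, then for large $n$ we have $g_r^{-n}\zeta\in I$, and so $(g^n\eta,\zeta)\in X$. Since $X$ is closed, $X_{\eta'}=\bd$ for any accumulation point $\eta'$ of the sequence $g^n\eta$.
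\end{proof}

For fixed $\theta\in\RP^{r-1}_+$, the set of all $\xi$ with $(\xi,\theta)\in\Lim_\Gamma$ is closed and invariant, hence empty or equal to $(\bd)^r$. Therefore
\begin{equation}\label{E:Product}
\Lim_\Gamma^{reg}=(\bd)^r\times P_\Gamma .
\end{equation}

\subsection{The projective limit set}
From now on, products, quotients, norms, traces, absolute values and logarithms of $r$-tuples are taken coordinatewise. Let $C\subset\R^r$ be the set of all limits
$$\lim_{n\to\infty}\mu(\gamma_n)/n \quad\text{with } \gamma_n\in\Gamma .$$
If $u\in C$ has positive coordinates, then $[u]\in P_\Gamma$, because every accumulation point of the corresponding sequence $\gamma_n(o,\ldots,o)$ has the form $(\xi,[u])$.

\begin{lemma}\label{L:Cone}
The set $C$ is a convex cone and contains $\ell(g)$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
The choice $\gamma_n=g^n$ gives $\ell(g)\in C$, and replacing $\gamma_n$ by $\gamma_{\lceil tn\rceil}$ gives $tC\subset C$ for $t>0$.

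Let $M$ be the compact set of $r$-tuples of real $2\times2$ matrices of norm one, and let $a,b\in M$. Choose a line $\xi_i$ in the image of each $b_i$. By minimality there is $h\in\Gamma$ with $h_i\xi_i\neq\ker a_i$ for all $i$. Then no component of $ahb$ vanishes, so $\log\|a'hb'\|$ is bounded for $(a',b')$ near $(a,b)$. We cover $M\times M$ by finitely many such neighbourhoods and apply this to the pair $(g/\|g\|,\,g'/\|g'\|)$. We obtain a bounded set $B\subset\R^r$ such that for all $g,g'\in\Gamma$ there is $h\in\Gamma$ with
$$\mu(ghg')-\mu(g)-\mu(g')\in B .$$
Hence $C+C\subset C$.
\end{proof}

\begin{theorem}\label{T:Interior}
The set $P_\Gamma$ has nonempty interior in $\RP^{r-1}_+$.
\end{theorem}

\begin{proof}
It suffices to show that the linear span $V$ of $C$ is $\R^r$. For then the convex cone $C$ has interior points, and these have positive coordinates.

Every $p_i(\Gamma)$ contains a hyperbolic element, so by Lemma \ref{L:Cone} the cone $C$ contains a vector with positive coordinates. In particular there is a sequence $\gamma_n\in\Gamma$ that tends to infinity in every factor. After extraction, $\gamma_n/\|\gamma_n\|$ converges to a tuple of matrices of rank one. We write it as $vw$, with nonzero column vectors $v_i$ and nonzero row vectors $w_i$. For $h\in\Gamma$ we have $\tr(h\gamma_n)/\|\gamma_n\|\to|whv|$. So if $g,h\in\Gamma$ and no coordinate of $wghv$ or of $whv$ vanishes, then \eqref{E:Trace} and Lemma \ref{L:Cone} give
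\begin{equation}\label{E:Ratio}
2\log\left|\frac{wghv}{whv}\right|=\lim_{n\to\infty}\bigl(\ell(gh\gamma_n)-\ell(h\gamma_n)\bigr)\in V .
\end{equation}

By minimality we can fix $g\in\Gamma$ such that $g_i(\ker w_i)\neq\ker w_i$ for all $i$. The linear forms $w_ig_i$ and $w_i$ are then independent, so that $\R x\mapsto (w_ig_ix)/(w_ix)$ is a homeomorphism from $\bd$ onto $\R\cup\{\infty\}$. Again by minimality, the tuples of lines $(\R h_iv_i)_i$ with $h\in\Gamma$ are dense in $(\bd)^r$. Hence the vectors \eqref{E:Ratio} are dense in $\R^r$, and $V=\R^r$.
\end{proof}

This completes the proof of Theorem B.

\begin{proof}[Proof of Theorem A]
After permuting the factors we have $j=1$, and Theorem B applies by Proposition \ref{P:abc}. As $P_\Gamma$ is not empty, \eqref{E:Product} gives (i). As $P_\Gamma$ has an interior point, \eqref{E:Product} shows that $\Lim_\Gamma$ contains a nonempty open subset of a sphere of dimension $2r-1$, which gives (ii).
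\end{proof}

\begin{rem}
In Section 3 of \cite{sG12}, (i) and (ii) are also stated for subgroups $\Gamma$ of irreducible arithmetic groups such that $S=p_1(\Gamma)$ is cofinite, the other projections are not discrete, and $\tr(s^2)$ generates $K_S$ for every hyperbolic $s\in S$. Theorem B covers this version too, without the condition on traces. Indeed, in Lemma \ref{L:Factors} the discrete representation $\tau_1$ cannot be repeated, so $K=K_S$ and (c) holds. The other projections are isomorphic to $S$ and not discrete, hence dense.
\end{rem}

\end{document}
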